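\documentclass{elsart}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\begin{document}
\begin{frontmatter}

\title{A maximum principle for combinatorial Yamabe flow without monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Glickenstein proved a maximum principle for the curvature of combinatorial Yamabe flow, assuming that curvatures and radii are ordered in the same way. We show that without this assumption the flow preserves neither positive nor negative curvature. Nevertheless, for every triangulated closed 3-manifold and every initial metric, the maximum principle holds up to an arbitrarily small error outside a set of times of uniformly bounded measure. The curvature always converges, even when the radii collapse, and the limit does not depend on the initial metric. As an application we disprove a conjecture of Ge, Jiang and Shen on the existence of metrics of constant curvature.
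\end{abstract}

\end{frontmatter}

\section{Introduction}

In \cite{G1} Glickenstein introduced the combinatorial Yamabe flow $dr_i/dt=-K_ir_i$. It deforms the radii of a sphere packing on a triangulated 3-manifold by the scalar curvature of Cooper and Rivin \cite{CR}, in analogy with the flow of Chow and Luo on surfaces \cite{CL}. The curvature solves a heat equation, but some of the weights can be negative. The main theorem of \cite{G2} says that the largest curvature $K_M$ still cannot increase, and the smallest curvature $K_m$ cannot decrease, as long as every tetrahedron satisfies the monotonicity condition
\begin{equation}
r_i\le r_j\ \text{ if and only if }\ K_i\le K_j.\tag{MC}
\end{equation}
This condition was verified there for the double tetrahedron and the boundary of the 4-simplex, and numerical evidence was reported for a much more general maximum principle.

Later work has mostly relied on convexity. Using the method of \cite{Luo}, Xu \cite{Xu} extended the solid angles to degenerate tetrahedra. Ge, Jiang and Shen \cite{GJS} used this extension to continue the flow for all time. They proved convergence when all vertices have the same degree, and also when a metric of constant curvature exists and the initial energy is small. Hyperbolic and infinite versions appear in \cite{GH} and \cite{Ji}. For surfaces, where all weights are positive, Takatsu \cite{Ta} studied convergence to degenerate circle patterns. We know of no maximum principle for the curvature in dimension three which allows negative weights and does not assume (MC).

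In this paper we find out what is left of the maximum principle when (MC) is dropped. The exact principle is false (Theorem \ref{fails}). Our main result, Theorem \ref{main}, is that it is almost true, with no hypothesis on the triangulation or the metric. For each $\varepsilon>0$,
\[
K_m(s)-\varepsilon\le K_i(t)\le K_M(s)+\varepsilon\qquad\text{for all }i\text{ and all }s\le t,
\]
unless $t$ belongs to a set whose measure is bounded independently of the solution. For time averages the error is explicit (Theorem \ref{mean}), and as $t\to\infty$ it disappears: the curvature converges to a limit which lies between $K_m$ and $K_M$ of every metric. If there is a nondegenerate metric of constant curvature, every solution satisfies the exact principle from some time on (Theorem \ref{long}). Finally, the limit can be nonconstant even when the vertex degrees differ by only $2$, which disproves \cite[Conjecture 1]{GJS}.

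\section{Combinatorial Yamabe flow}

Let $\mathcal S$ be a simplicial complex which triangulates a closed connected 3-manifold. It has vertex set $V$, with $N=|V|$, and $E$ tetrahedra. A \emph{metric} is a map $r:V\to(0,\infty)$, and it gives the edge $\{i,j\}$ the length $r_i+r_j$. Put $k_i=1/r_i$. A tetrahedron $\tau$ is a nondegenerate Euclidean tetrahedron exactly when
\[
Q=\Big(\sum_{i\in\tau}k_i\Big)^2-2\sum_{i\in\tau}k_i^2>0 .
\]
In that case $\alpha_{\tau,i}$ denotes its solid angle at $i$. If $Q\le0$, we set $\alpha_{\tau,i}=2\pi$ at the vertex of smallest radius and $\alpha_{\tau,i}=0$ at the other three. We also set $\alpha_{\tau,i}=0$ for $i\notin\tau$. A metric is \emph{real} if $Q>0$ for all $\tau$, and \emph{virtual} otherwise. The curvature and the flow are
\[
K_i=4\pi-\sum_\tau\alpha_{\tau,i},\qquad \frac{dr_i}{dt}=-K_ir_i .
\]
We write $K_M=\max_iK_i$, $K_m=\min_iK_i$ and $u_i=\log r_i$.

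By a \emph{solution} we mean a $C^1$ solution on $[0,\infty)$. Since $K$ is bounded and continuous, there is one for every initial metric; we shall not need uniqueness. As long as a solution is real it is Glickenstein's flow, and by \cite{G1}
\begin{equation}\label{heat}
\frac{dK_i}{dt}=(\triangle K)_i=\sum_{\tau\ni i}\ \sum_{j\in\tau\setminus\{i\}}\Omega_{\tau,ij}(K_j-K_i),\qquad
\Omega_{\tau,ij}=r_j\frac{\partial\alpha_{\tau,i}}{\partial r_j}.
\end{equation}
The operator $\triangle$ is self-adjoint for the inner product $\sum r_if_ig_i$. For $\tau=\{1,2,3,4\}$ the weight $\Omega_{\tau,12}$ has the sign of
\begin{equation}\label{sign}
2k_1k_2+(k_1+k_2)(k_3+k_4)-(k_3-k_4)^2 .
\end{equation}

For a single tetrahedron we drop $\tau$ from the notation and put $A(r)=\sum_{i=1}^4r_i\alpha_i(r)$. We use the following known facts.

\begin{prop}[\cite{CR,G2,Xu,GJS}]\label{known}
The function $A$ is concave and $C^1$ on $(0,\infty)^4$, and $\partial A/\partial r_i=\alpha_i$. Where $Q>0$, the kernel of its Hessian is spanned by $r$.
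\end{prop}

Since $A$ is homogeneous of degree one, concavity gives
\begin{equation}\label{support}
A(x)\le\sum_i\alpha_i(r)x_i\qquad\text{for all }x\text{ and }r.
\end{equation}
Applying this to degenerate tetrahedra, we get
\begin{equation}\label{min}
r_i\alpha_i(r)\le A(r)\le2\pi\min_jr_j .
\end{equation}
The function $A$ is nondecreasing in each variable, so it extends by monotone limits to all $x\in[0,\infty]^4$ with at least one finite entry. It vanishes if some entry is $0$. The extension is continuous, by (\ref{min}) at points with a zero entry and by monotonicity and homogeneity at the others. Concavity shows that $\frac12r_j\alpha_j$ is at most the loss in $A$ when $r_j$ is halved. Continuity at infinity therefore gives
\begin{equation}\label{far}
r_j\alpha_j(r)=o(\min_ir_i)\qquad\text{as }r_j/\min_ir_i\to\infty .
\end{equation}

We also need a formula for the angles. Let $e_1,e_2,e_3$ be the elementary symmetric functions of $k_2,k_3,k_4$. Then
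\begin{equation}\label{angle}
\begin{gathered}
Q=4e_2-(e_1-k_1)^2,\qquad D=e_1-k_1+\frac{2e_2}{k_1}+\frac{2e_3}{k_1^2},\\
\alpha_1=2\arg\big(D+\mathrm i\sqrt{\max\{Q,0\}}\big).
\end{gathered}
\end{equation}
For $Q>0$ this is the classical formula (see \cite{VS})
\[
\tan\frac{\alpha_1}2=\frac{6\,\mathrm{Vol}}{|v_2||v_3||v_4|+(v_2\cdot v_3)|v_4|+(v_2\cdot v_4)|v_3|+(v_3\cdot v_4)|v_2|}
\]
for the edge vectors $v_j$ at vertex $1$. Indeed, the numerator is $2r_1r_2r_3r_4\sqrt Q$, and substituting $v_i\cdot v_j=|v_i||v_j|-2r_ir_j$ turns the denominator into $2r_1r_2r_3r_4D$. For $Q\le0$ there are two cases. If $k_1\ge e_1+2\sqrt{e_2}$, then $r_1$ is the smallest radius, and $D<0$ because $e_3\le e_2^{3/2}$. If $k_1\le e_1-2\sqrt{e_2}$, then $r_1$ is not the smallest radius, and $D>0$.

Let $g(\sigma)=2\arccos\sigma$ for $|\sigma|\le1$, and extend $g$ continuously by constants. It is nonincreasing, and $g(\sigma)+g(-\sigma)=2\pi$.

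\begin{lem}\label{stiff}
As functions of $k$, the angles extend continuously to all nonzero points of $[0,\infty)^4$ other than the multiples of $(1,1,0,0)$ and of its permutations. As $k\to(1,1,0,0)$ we have $\alpha_3,\alpha_4\to0$ and
\[
\alpha_1=g(\sigma)+o(1),\qquad\alpha_2=g(-\sigma)+o(1),
\]
where $\sigma=(u_1-u_2)/\omega$ and $\omega=2(k_3+k_4)^{1/2}(k_1k_2)^{-1/4}$.
\end{lem}

\begin{pf}
If $k_j\to0$ then $\alpha_j\to0$ by (\ref{min}). Where $k_1>0$, formula (\ref{angle}) is continuous unless $D=0$ and $Q\le0$. By the two cases above this forces $e_2=0$ and $e_1=k_1$, which describes the excluded points. Near $(1,1,0,0)$, scale so that $k_1=1$. Then $k_2-1=(1+o(1))\sigma\omega$, while $k_3+k_4$ and $e_2$ both equal $(1+o(1))\omega^2/4$. Hence
\[
D/\omega=(1+o(1))\sigma+o(1),\qquad Q/\omega^2=1+o(1)-\big((1+o(1))\sigma+o(1)\big)^2 .
\]
The claim for $\alpha_1$ follows along every sequence on which $\sigma$ converges in $[-\infty,\infty]$, and $\alpha_2$ is symmetric. \qed
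\end{pf}

\section{Failure of the exact maximum principle}

A negative weight does not by itself violate the maximum principle, because the function $K$ in (\ref{heat}) is determined by the metric. The following examples show that violations do occur.

\begin{thm}\label{fails}
There are triangulations of $S^3$ and real solutions on short time intervals along which
\begin{enumerate}
\item[(a)] $K_M$ passes from negative to positive values;
\item[(b)] $K_m$ passes from positive to negative values.
\end{enumerate}
\end{thm}

\begin{pf}
Near a real metric the flow can be solved in both time directions. So for (a) it is enough to find a real metric with $K_M=0$ such that $dK_i/dt>0$ wherever $K_i=0$, and similarly for (b).

(a) Take the join of an $m$-cycle and an $n$-cycle, with $m$ even. Let $k=1$ on the $n$-cycle, and let $k$ alternate between $q$ and $1$ on the $m$-cycle, where $5<q<3+2\sqrt3$. Every tetrahedron has $k=(q,1,1,1)$ and $Q=12-(q-3)^2>0$. By (\ref{angle}), the angle at the small sphere exceeds $\pi$, and the other three angles have a common value $\alpha(q)$ which tends to $0$ as $q\to3+2\sqrt3$. Fix $n$ and $q$ with $2n\alpha(q)=4\pi$.

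On the $m$-cycle the curvature is then $0$ where $k=1$, and is a number $K'<0$, independent of $m$, where $k=q$. On the $n$-cycle it is $4\pi(1-m/n)$. By (\ref{sign}), the weight $\Omega$ between two unit spheres has the sign of $3+4q-q^2<0$. If $\Omega'$ is the weight from a unit sphere to the small one, then at each vertex of curvature zero
\[
\frac{dK_i}{dt}=2n\big[\Omega'K'+8\pi\Omega\,(1-m/n)\big].
\]
This is positive for large $m$.

(b) Take the boundary of the join of a path $a_0,\dots,a_{25}$ with a triangle $\{b,y,z\}$. Its tetrahedra are the joins of an edge of the path with an edge of the triangle, together with two caps $\{a_0,b,y,z\}$ and $\{a_{25},b,y,z\}$. Let $k_y=k_z=1$, $k_b=p$ and $k_{a_l}=q$ for all $l$, where $4\le p\le4.305$.

We begin with $q=q(p)=p+2+2\sqrt{2p+1}\in[12,12.505]$, for which the caps have $Q=0$. For the other tetrahedra (\ref{angle}) gives the following values.
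\[
\begin{array}{c|c|c|c}
k&Q&D\text{ at }a_l&D\text{ at }y,z\\ \hline
(q,q,p,1)&4q(p+1)-(p-1)^2\in(229,257)&3p+3+4p/q\in(16.2,17.4)&>1152\\
(q,q,1,1)&8q\in[96,101)&6+4/q\in(6,6.4)&>576
\end{array}
\]
So the angle at $a_l$ lies in $(\pi/3,\pi/2)$ in the first row and in $(\pi/3,\pi)$ in the second. It follows that $0<K_{a_0}=K_{a_{25}}<\pi$, and that $K_{a_l}=2K_{a_0}>0$ for the other $l$. The angles at $y$ are less than $0.028$ and $0.036$ in the two rows, so $K_y=K_z>3\pi$. Finally $K_b=4\pi-100\arctan(\sqrt Q/D)$, with $Q$ from the first row and $D$ taken at $b$. The quotient $\sqrt Q/D$ is $\sqrt{231}/123<0.124$ at $p=4$, and it exceeds $15.95/122.85>0.129$ at $p=4.305$. Since $\tan(\pi/25)=0.1263\ldots$, the curvature $K_b$ changes sign on our interval. If $K_b=0$, then in each cap
\[
\frac12\frac{dQ}{dt}=2(p+q)K_y-q(q-p-2)K_{a_0}>96\pi-78\pi .
\]

Now let $q=q(p)-\delta$ with $\delta>0$ small, so that the metric is real. By continuity we can choose $p$ with $K_b=0$. All other curvatures are positive, and $dQ/dt>\pi$ in the caps. The angle of a cap at $b$ is $2\arctan(\sqrt Q/D)$, where $D$ is smooth and positive, so its time derivative tends to $+\infty$ as $\delta\to0$. The other angles at $b$ have bounded derivatives. Hence $dK_b/dt<0$ for small $\delta$. \qed
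\end{pf}

\section{A maximum principle in the mean}

Although the weights have no sign, concavity controls the total curvature of a set of vertices.

\begin{lem}\label{cut}
For any metrics $r,\rho$ and any $B\subset V$,
\[
\sum_{i\in B}\rho_i\big(K_i(r)-K_i(\rho)\big)\le2\pi E\max_{i\in B,\ j\notin B}\frac{r_i\rho_j}{r_j},
\]
where an empty maximum is $0$.
\end{lem}

\begin{pf}
Let $\tau$ meet $B$. By (\ref{support}), $\sum_{i\in B}\rho_i\alpha_{\tau,i}(\rho)\le A(\rho|_\tau)\le\sum_{i}\rho_i\alpha_{\tau,i}(r)$. So the contribution of $\tau$ to the left side is at most $\sum_{j\notin B}\rho_j\alpha_{\tau,j}(r)\le A(r|_\tau)\max_{j\notin B}\rho_j/r_j$. Now use (\ref{min}). \qed
\end{pf}

Write $\bar K_i(s,T)=\frac1T\int_s^{s+T}K_i\,dt$.

\begin{thm}\label{mean}
There is a constant $C$, depending only on $\mathcal S$, such that every solution satisfies
\[
K_m(s)-C\,\frac{\log(1+T)}T\le\bar K_i(s,T)\le K_M(s)+C\,\frac{\log(1+T)}T
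\]
for all $i\in V$, $s\ge0$ and $T>0$.
\end{thm}

\begin{pf}
We may assume that $s=0$ and, since $K$ is bounded, that $T\ge1$. Put $\rho=r(0)$, and number the vertices so that $\rho_1\ge\dots\ge\rho_N$.

For the lower bound let $\varphi_i=e^{K_m(0)t}r_i/\rho_i$. Lemma \ref{cut}, with $B=\{p,\dots,N\}$ and the two metrics exchanged, gives
\[
\frac d{dt}\sum_{i\ge p}\rho_i\varphi_i\le2\pi E\rho_p\max_{j<p}\varphi_j .
\]
By induction on $p$ we get $\varphi_p\le N(1+2\pi Et)^{p-1}$, and we take logarithms.

For the upper bound let $w_i(t)=\int_0^t(K_i-K_M(0))$. Lemma \ref{cut} gives
\begin{equation}\label{wB}
\frac d{dt}\sum_{i\in B}\rho_iw_i\le2\pi E\max_{i\in B,\ j\notin B}\rho_ie^{w_j-w_i}.
\end{equation}
This is useful when there is a gap between the values of $w$ on $B$ and off $B$. We create such a gap by a penalty. Put $L_l=(2N+1)^{N-l}\log(1+T)$, so that $L_q-2N\sum_{l=q+1}^NL_l=L_N$ for $0\le q\le N$. Suppose that $W\ge0$ and that $w_j\le W$ on $[0,T]$ for all $j<p$. Put $H=W+L_0$. For $B\subset\{p,\dots,N\}$ define
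\[
\beta_l=\sum_{i\in B,\ i\ge l}\frac{\rho_i}{\rho_l}\in[0,N],\qquad
G_B(t)=\sum_{i\in B}\rho_i(w_i-H)+\sum_{l=p}^NL_l\rho_l\beta_l^2 .
\]
Let $B$ maximize $G_B(t)$. Removing $i\in B$, or adding $j\notin B$ with $j\ge p$, does not increase $G_B$. Hence
\[
w_i\ge H-\sum_{l=p}^iL_l\Big(2\beta_l-\frac{\rho_i}{\rho_l}\Big),\qquad
w_j\le H-\sum_{l=p}^jL_l\Big(2\beta_l+\frac{\rho_j}{\rho_l}\Big).
\]
With $q=\min\{i,j\}$ we get $w_i-w_j\ge L_q-2N\sum_{l>q}L_l=L_N$. The first inequality also gives $w_i\ge W+L_N$. Therefore $w_i-w_j\ge L_N$ for all $i\in B$ and all $j\notin B$, and at $t=0$ the maximizer is empty.

By (\ref{wB}), the Lipschitz function $\max_BG_B$ starts at $0$ and has derivative at most $2\pi E\rho_p/(1+T)$ almost everywhere on $[0,T]$. Taking $B=\{p\}$, we find that $w_p\le W+L_0+2\pi E$ on $[0,T]$. By induction, $w_p\le N(L_0+2\pi E)$ for all $p$. \qed
\end{pf}

\section{Separation of scales}\label{scales}

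To pass from averages to values, we show that a solution goes through a bounded number of phases, in each of which the curvature is nearly constant in time. The main tool is a rescaling of the kind called a fluid limit in queueing theory \cite{Dai}. The rescaled flow turns out to satisfy a strong minimum principle.

First we list the curvatures which can persist. For $x\in[0,\infty]^V$ let
\[
S(x)=4\pi\sum_{x_i<\infty}x_i-\sum_\tau A(x|_\tau),
\]
where the tetrahedra with four infinite entries are omitted. For disjoint $I,B\subset V$ with $B\ne\emptyset$, define
\[
Y(I,B)=\min\Big\{S(x):\ x=\infty\text{ on }I,\ \ x=0\text{ off }I\cup B,\ \ \sum_{i\in B}x_i=1\Big\}.
\]
Put $Y(B)=Y(V\setminus B,B)$, and let $\mathcal Y$ be the finite set of all the numbers $Y(I,B)$.

An \emph{angle system} is a collection of numbers $a_{\tau,i}\ge0$, vanishing for $i\notin\tau$, such that $\sum_ia_{\tau,i}x_i\ge A(x|_\tau)$ for all $\tau$ and all finite $x\ge0$. Its curvature is $\kappa_i=4\pi-\sum_\tau a_{\tau,i}$. Angle systems form a closed convex set, which contains the angles of every metric by (\ref{support}).

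\begin{lem}\label{dual}
Let $V$ be the disjoint union of $I$, $B\ne\emptyset$ and $Z$.
\begin{enumerate}
\item[(a)] Every metric satisfies $\sum_{B}r_iK_i\ge Y(I,B)\sum_Br_i-2\pi E\max_Zr_j$.
\item[(b)] Let $a$ be an angle system such that $a_{\tau,j}=0$ whenever $j\in I$ and $\tau$ meets $B$. Let $x$ attain $Y(I,B)$, and let $P=\{i\in B:x_i>0\}$. Then
\[
\sum_{i\in P}x_i\kappa_i\le Y(I,B)-\sum_{\tau\not\subset I\cup P}\ \sum_{i\in P}a_{\tau,i}x_i .
\]
\end{enumerate}
\end{lem}

\begin{pf}
(a) If $\tau$ meets $B$, then $\sum_Br_i\alpha_{\tau,i}\le A(r|_\tau)$. This is at most $2\pi\max_Zr_j$ if $\tau$ meets $Z$. Otherwise it does not decrease when the radii in $I$ are replaced by $\infty$.

(b) Only tetrahedra $\tau\subset I\cup P$ which meet $P$ contribute to $S(x)$. For these, $\sum_Pa_{\tau,i}x_i\ge A(x|_\tau)$, as we see by letting the entries in $I$ tend to infinity in the definition of an angle system. \qed
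\end{pf}

A \emph{family} is a sequence of solutions $r^n$ together with closed intervals $J_n\subset[0,\infty)$, possibly unbounded, whose lengths tend to infinity. The \emph{depth} of $t\in J_n$ is its distance from the endpoints of $J_n$. Along a subsequence, choose $t_n\in J_n$ and $T_n\to\infty$ with $\mathrm{depth}(t_n)/T_n\to\infty$. After passing to a further subsequence, there are limits
\[
a_{\tau,i}(s)=\lim\alpha^n_{\tau,i}(t_n+T_ns),\qquad h_{ij}(s)=\lim\frac{(u^n_i-u^n_j)(t_n+T_ns)}{T_n}\qquad(s\in\mathbb R).
\]
The first limit is weak-$*$ in $L^\infty$ on bounded intervals, and the second is locally uniform with values in $[-\infty,\infty]$. We call this a \emph{blow-down} of the family.

For almost every $s$, $a(s)$ is an angle system, and we denote its curvature by $\kappa(s)$. Each $h_{ij}$ is either identically $\pm\infty$, or Lipschitz with $h_{ij}'=\kappa_j-\kappa_i$. We say that $i$ is \emph{above} $j$ at time $s$ if $h_{ij}(s)>0$. The classes of the equivalence relation $h_{ij}(s)=0$ are the \emph{levels} at time $s$; they are totally ordered. By (\ref{min}), for almost every $s$,
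\begin{equation}\label{above}
a_{\tau,i}(s)=0\quad\text{if $i$ is above some vertex of }\tau .
\end{equation}

\begin{lem}\label{level}
For almost every $s$ the following holds. If $\Gamma$ is a level and $I$ is the set of vertices above it, then $\kappa(s)$ equals $c=Y(I,\Gamma)$ on all of $\Gamma$. Moreover $Y(I\cup(\Gamma\setminus B),B)\le c$ for every nonempty $B\subset\Gamma$.
\end{lem}

\begin{pf}
The derivative of a Lipschitz function vanishes almost everywhere on its zero set. So for almost every $s$, $\kappa(s)$ has a single value $c$ on $\Gamma$. We may also assume that $s$ is a Lebesgue point of $\kappa$. The set $Z$ of vertices below $\Gamma$ stays below $\Gamma$ on some interval $[s,s+\delta]$. On the corresponding intervals of the original time, Lemma \ref{dual}(a) gives
\[
\frac d{dt}\log\sum_{i\in B}r^n_i\le-Y(I\cup(\Gamma\setminus B),B)+o(1).
\]
Integrate, and divide by $T_n$. The logarithm differs from $\max_Bu_i^n$ by at most $\log N$, so in the limit
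\[
\min_{i\in B}\int_s^{s+\delta}\kappa_i\ge\delta\,Y(I\cup(\Gamma\setminus B),B).
\]
Letting $\delta\to0$ proves the inequality, and in particular $Y(I,\Gamma)\le c$. The reverse inequality follows from (\ref{above}) and Lemma \ref{dual}(b). \qed
\end{pf}

Thus $\kappa_i\in\mathcal Y$ almost everywhere. Let $\Sigma\subset V\times\mathcal Y$ be the set of pairs $(i,c)$ such that $\kappa_i=c$ on a set of positive measure in some blow-down of the family. A vertex is \emph{steady} if it occurs in exactly one pair. The family is steady if all vertices are.

\begin{lem}\label{strong}
Suppose that the family is not steady, and let $\mu$ be the least value paired in $\Sigma$ with a vertex which is not steady. In any blow-down, for almost every $s_0$, if $\kappa_i(s_0)\le\mu$ then $\kappa_i=\kappa_i(s_0)$ almost everywhere on $(-\infty,s_0)$.
\end{lem}

\begin{pf}
Take $s_0$ as in Lemma \ref{level}, with $(j,\kappa_j(s_0))\in\Sigma$ for all $j$. A vertex with a value below $\mu$ is steady, so
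\begin{equation}\label{stay}
c\le\mu\ \text{ and }\ \kappa_j(s_0)\ge c\quad\text{imply}\quad\kappa_j\ge c\text{ almost everywhere}.
\end{equation}
Let $\Gamma$ be a level at time $s_0$ with value $c\le\mu$, and let $I$ be the set above it at that time. We claim that for almost every $s<s_0$,
\begin{equation}\label{persist}
\kappa_l(s)=c\quad\text{and}\quad a_{\tau,l}(s)=0\qquad\text{for all }l\in\Gamma,\ \tau\not\subset I\cup\Gamma .
\end{equation}
We argue by induction, starting from the highest such level. Let $I_0=\{j\in I:\kappa_j(s_0)\ge c\}$, and let $(s_1,s_0]$ be the largest interval on which every vertex of $I_0$ is above every vertex of $\Gamma$. For almost every $s$ in this interval, $a_{\tau,j}(s)=0$ whenever $j\in I$ and $\tau$ meets $\Gamma$. This follows from (\ref{above}) if $j\in I_0$, and from the induction hypothesis otherwise. Fix such an $s$, at which $\kappa\ge c$ on $\Gamma$, as (\ref{stay}) allows.

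Suppose that $B\subset\Gamma$ is nonempty, and that $a_{\tau,j}(s)=0$ whenever $j\in I'=I\cup(\Gamma\setminus B)$ and $\tau$ meets $B$. We have just seen that this holds for $B=\Gamma$. By Lemmas \ref{dual}(b) and \ref{level}, there are a nonempty set $P\subset B$ and positive weights $x_l$ with sum $1$ such that
\[
c\le\sum_{l\in P}x_l\kappa_l(s)\le c-\sum_{\tau\not\subset I'\cup P}\ \sum_{l\in P}a_{\tau,l}(s)x_l .
\]
Hence $\kappa_l(s)=c$ and $a_{\tau,l}(s)=0$ for $l\in P$ and $\tau\not\subset I'\cup P$. In particular $B\setminus P$ is empty or satisfies the same hypothesis as $B$. Repeating the argument exhausts $\Gamma$ and proves (\ref{persist}) on $(s_1,s_0)$.

Finally, let $j\in I_0$ and $l\in\Gamma$. Either $h_{jl}\equiv+\infty$, or $h_{jl}'=c-\kappa_j\le0$ on $(s_1,s_0)$ by (\ref{stay}). So $h_{jl}\ge h_{jl}(s_0)>0$ there, and $s_1=-\infty$. \qed
\end{pf}

\begin{prop}\label{cutting}
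Every family has a subsequence along which $J_n$ can be cut into a fixed number of intervals, each of which either has bounded length or defines a steady family.
\end{prop}

\begin{pf}
Passing to subsequences or subintervals can only shrink $\Sigma$, and we use induction on $|\Sigma|$. If the family is not steady, take $\mu$ as in Lemma \ref{strong} and a vertex $i$ which is not steady with $(i,\mu)\in\Sigma$. Choose $\theta$ strictly between $\mu$ and the next element of $\mathcal Y$.

There is a $T\ge2$ such that, for all large $n$, no $t\in J_n$ of depth at least $T^2$ satisfies
\[
\bar K^n_i(t-T,T)\ge\theta\ge\bar K^n_i(t,T).
\]
Otherwise, letting $T\to\infty$, we would get a blow-down with $\int_{-1}^0\kappa_i\ge\theta\ge\int_0^1\kappa_i$. Then $\kappa_i=\mu$ on a subset of $[0,1]$ of positive measure. By Lemma \ref{strong}, $\kappa_i=\mu$ on $[-1,0]$, which is a contradiction.

Tile $J_n$ by intervals of length $T$, apart from pieces of bounded length at its ends. The means of $K_i^n$ over the tiles are less than $\theta$ up to some point, and at least $\theta$ after it. Cut $J_n$ at that point, allowing an empty part. Along a subsequence, each part has bounded length or defines a family. Blow-downs of the left part have $\kappa_i\le\theta$, and those of the right part have $\kappa_i\ge\theta$. In both cases $\Sigma$ is strictly smaller. \qed
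\end{pf}

Consider a steady family, and let $\mu_i$ be the value paired with $i$. For every $\delta>0$ and every sufficiently large $T$, we have for all large $n$
\begin{equation}\label{steady}
|\bar K^n_i(t,T)-\mu_i|\le\delta\qquad\text{whenever }\mathrm{depth}(t)\ge T^2 .
\end{equation}
Indeed, a failure would produce a blow-down with $\int_0^1\kappa_i\ne\mu_i$.

If $\mu_i\ne\mu_j$, it follows that $d=u^n_i-u^n_j$ satisfies $|d(t)-d(t')|\ge\gamma|t-t'|-C$ on $J_n$, with $\gamma>0$ and $C$ independent of $n$. Cut $J_n$ at a minimum point of $|d|$, and do this for every such pair. The resulting families are steady and \emph{separated}, by which we mean that $|u^n_i-u^n_j|(t_n)\to\infty$ whenever $\mu_i\ne\mu_j$ and $\mathrm{depth}(t_n)\to\infty$.

\section{Proof of the maximum principle}\label{proof}

The next step is to replace the averages in (\ref{steady}) by values. This is not automatic, since by Lemma \ref{stiff} the curvature need not be uniformly continuous in $u$.

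\begin{prop}\label{values}
In a steady separated family, $K^n_i(t_n)\to\mu_i$ whenever $\mathrm{depth}(t_n)\to\infty$.
\end{prop}

\begin{pf}
We may pass to subsequences, so assume that all the ratios $r_i^n/r_j^n$ at time $t_n$ converge in $[0,\infty]$. Vertices with finite nonzero limiting ratio form a \emph{cluster}, and $\mu$ is constant on each cluster. We omit the index $n$. All error terms below are uniform when $t-t_n$ stays in a bounded set.

\emph{Step 1: $K-\mu\to0$ in $L^2[t_n-1,t_n]$.} Let $\Gamma$ be a cluster with value $c$, and let $I$ be the union of the clusters of larger radii. Put
\[
R=\sum_{i\in\Gamma}r_i,\qquad\Phi=4\pi R-\sum_{\tau\subset I\cup\Gamma,\ \tau\cap\Gamma\ne\emptyset}A(r|_\tau),\qquad\lambda=\frac\Phi R,\qquad p_i=\frac{r_i}R .
\]
For $i\in\Gamma$ we have $\partial\Phi/\partial r_i=K_i+o(1)$ by (\ref{min}). For $j\in I$ we have $r_j\,\partial\Phi/\partial r_j=o(R)$ by (\ref{far}). Euler's identity and the flow equation now give $\lambda=\sum_\Gamma p_iK_i+o(1)$ and
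\begin{equation}\label{energy}
\frac d{dt}\log R=-\lambda+o(1),\qquad\frac{d\lambda}{dt}=-\sum_{i\in\Gamma}p_i(K_i-\lambda)^2+o(1).
\end{equation}
So along a subsequence $\lambda(t_n+\cdot)$ converges locally uniformly to a nonincreasing function on $\mathbb R$. By (\ref{steady}) and the first equation, the means of this function over $[-T,0]$ and $[0,T]$ both tend to $c$ as $T\to\infty$. It is therefore identically $c$. Since the $p_i$ are bounded below, integrating the second equation completes Step 1.

\emph{Step 2: convergence at $t_n$.} By Step 1, the ratios within a cluster converge to constants uniformly on $[t_n-1,t_n]$. So for each $\tau$, the vector $k|_\tau$ divided by its largest entry converges uniformly to a constant vector. Call $\tau$ \emph{special} if the limit is a permutation of $(1,1,0,0)$. The two small vertices of a special tetrahedron lie in one cluster. By Lemma \ref{stiff}, uniformly on $[t_n-1,t_n]$,
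\[
K_i-\mu_i=y_i+o(1),\qquad y_i=b_i-\sum_\tau g\Big(\frac{u_i-u_j}{\omega_\tau}\Big).
\]
Here the $b_i$ are constants, the sum is over the special $\tau$ which have $i$ as a small vertex, and $j$ is the other small vertex of $\tau$. We have $\omega_\tau\to0$, and $\omega_\tau'/\omega_\tau$ is bounded.

Fix $\eta>0$, and put
\[
\Psi(t)=\max_{U\subset V}\Big(\sum_{i\in U}y_i+\eta|U|^2\Big).
\]
We claim that $\Psi$ is nonincreasing on $[t_n-1,t_n]$ for large $n$. Let $U$ be a maximizer at time $t$. Removing $i\in U$ or adding $j\notin U$ shows that $y_i-y_j\ge2\eta$. If $i$ and $j$ are the small vertices of a special $\tau$, then $\mu_i=\mu_j$, and so $K_i-K_j\ge\eta$. Hence $\sigma=(u_i-u_j)/\omega_\tau$ satisfies
\[
\frac{d\sigma}{dt}\le-\frac\eta{\omega_\tau}+C|\sigma| .
\]
For large $n$ this is negative when $|\sigma|\le1$, and $g$ is locally constant when $|\sigma|>1$. Thus $g(\sigma)$ is nondecreasing near $t$. A special tetrahedron with both small vertices in $U$ contributes the constant $-2\pi$ to $\sum_Uy_i$. So $\sum_Uy_i$ is nonincreasing near $t$ for each maximizer $U$, which proves the claim.

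By Step 1 there are $t_n'\in[t_n-1,t_n]$ with $y(t_n')\to0$. Then
\[
y_i(t_n)\le\Psi(t_n)\le\Psi(t_n')\le\eta N^2+o(1).
\]
The same argument applies to $-y$, with the monotonicity of $\sigma$ reversed. Since $\eta$ is arbitrary, $y(t_n)\to0$. \qed
\end{pf}

Now take any sequence of solutions, and apply Section \ref{scales} and Proposition \ref{values} with $J_n=[0,\infty)$. Along a subsequence, $[0,\infty)$ consists of boundedly many intervals of bounded length and of \emph{phases} $J_n^1,\dots,J_n^q$, listed in order, whose lengths tend to infinity. There are vectors $\mu^1,\dots,\mu^q$ with the following property.
\begin{quote}
$(*)$ For each $\delta>0$ there is a $d$ such that, for large $n$, $|K_i^n(t)-\mu_i^l|\le\delta$ for all $i$ and all $t\in J_n^l$ of depth at least $d$.
\end{quote}
We claim that, along any further subsequence,
\begin{equation}\label{order}
\sup J_n^l-s_n\to\infty\quad\text{implies}\quad\max_i\mu_i^l\le\liminf K^n_M(s_n).
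\end{equation}
We use induction on $l$. Suppose first that $\inf J_n^l-s_n$ is bounded above. Choose $T_n\to\infty$ with $s_n+T_n\in J_n^l$. Then $\bar K^n(s_n,T_n)\to\mu^l$ by $(*)$, and (\ref{order}) follows from Theorem \ref{mean}.

It remains to treat the case $\inf J_n^l-s_n\to\infty$. Then $l>1$, and the induction hypothesis applies to $J_n^{l-1}$ and $s_n$. The first case, applied to the times $\sup J_n^{l-1}-d$, gives $\max_i\mu_i^l\le\max_i\mu_i^{l-1}+\delta$ for every $\delta>0$. This proves (\ref{order}). In the same way, $\min_i\mu_i^l\ge\limsup K_m^n(s_n)$. We can now prove the main theorem.

\begin{thm}\label{main}
Let $\mathcal S$ be any triangulation of a closed connected 3-manifold.
\begin{enumerate}
\item[(a)] For every $\varepsilon>0$ there is a finite $T_\varepsilon$, depending only on $\mathcal S$ and $\varepsilon$, with the following property. Every solution has a set $X\subset[0,\infty)$ of measure at most $T_\varepsilon$ such that
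\[
K_m(s)-\varepsilon\le K_i(t)\le K_M(s)+\varepsilon
\]
for all $i\in V$, all $t\notin X$ and all $s\in[0,t]$.
\item[(b)] Along every solution,
\[
\lim_{t\to\infty}K_i(t)=K_i^\infty:=\max_{B\ni i}Y(B).
\]
\item[(c)] Every metric $r$ satisfies $K_m(r)\le K_i^\infty\le K_M(r)$ for all $i$. More precisely,
\[
\min_iK_i^\infty=\sup_rK_m(r)=Y(V),\qquad\max_iK_i^\infty=\inf_rK_M(r).
\]
\end{enumerate}
\end{thm}

\begin{pf}
(a) Let $X$ be the open set of times $t$ at which the inequalities fail for some $i$ and some $s\le t$. Suppose that its measure tends to infinity along a sequence of solutions, and decompose this sequence into phases. Along a subsequence we can choose $t_n\in X$ in a fixed phase $J_n^l$, with depth tending to infinity. Then $K^n(t_n)\to\mu^l$. The corresponding times $s_n\le t_n$ contradict (\ref{order}) or its analogue for the minimum.

(b) Decompose the constant sequence $r^n=r$. The last phase is unbounded, so $(*)$ shows that $K(t)$ has a limit $\mu$. Then $u_i(t)/t\to-\mu_i$. By Lemma \ref{dual}(a) with $Z=\emptyset$, the function $e^{Y(B)t}\sum_Br_i$ is nonincreasing. Hence $\mu_i\ge Y(B)$ for all $i\in B$.

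For the converse fix $i$, and take $B=\{j:\mu_j\ge\mu_i\}$ and $I=V\setminus B$. Let $a$ be a limit point of the angles as $t\to\infty$. It is an angle system with curvature $\mu$. Since $r_j/r_l\to\infty$ for $j\in I$ and $l\in B$, it satisfies the hypothesis of Lemma \ref{dual}(b), by (\ref{min}). That lemma gives $\mu_i\le Y(B)$.

(c) For any metric, Lemma \ref{dual}(a) gives $Y(B)\le K_M(r)$, and Lemma \ref{dual}(b) with $B=V$ gives $K_m(r)\le Y(V)\le K_i^\infty$. The equalities follow because $K^\infty$ is a limit of curvatures of metrics. \qed
\end{pf}

By Theorem \ref{fails}, the set $X$ cannot in general be taken empty. The same theorem shows that the sign of the curvature can be lost, but it is always recovered.

\begin{cor}
If some metric on $\mathcal S$ has positive curvature at every vertex, then so does every solution for all large $t$. The same holds for negative curvature.
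\end{cor}

\section{Long term behavior}

The convergence theorem of \cite{G1} assumes that the solution stays real and that the ratios of the radii stay bounded. We now remove the second assumption and describe the metric in general. Part (a) below is the usual relative entropy argument for gradient flows of convex functions (see \cite{ABB}). Put $Y=Y(V)$ and $\hat r(t)=e^{Yt}r(t)$.

\begin{thm}\label{long}
Let $r(t)$ be a solution.
\begin{enumerate}
\item[(a)] The normalized metric $\hat r(t)$ converges to a nonzero $x\in[0,\infty)^V$. All $x_i$ are positive if and only if $\mathcal S$ has a real or virtual metric of constant curvature, and in that case $x$ is such a metric.
\item[(b)] If $r(t)$ is real for all $t$, then $x$ is a metric of constant curvature.
\item[(c)] If $\mathcal S$ has a real metric of constant curvature, then for all large $t$ the solution is real, $K_M$ is nonincreasing and $K_m$ is nondecreasing.
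\end{enumerate}
\end{thm}

\begin{pf}
(a) The function $F(x)=S(x)-Y\sum x_i$ is convex and nonnegative on $[0,\infty)^V$, with gradient $K-Y$ in the interior. By Theorem \ref{main}(c), its zeros with positive entries are exactly the metrics of constant curvature. Let $\rho\ne0$ be a zero of $F$, and put $H_\rho(x)=\sum x_i-\sum_{\rho_i>0}\rho_i\log x_i$. This function has compact sublevel sets, and its only minimum point is $\rho$. By (\ref{support}),
\[
\frac d{dt}H_\rho(\hat r)=-F(\hat r)+\sum_i\rho_i(K_i-Y)\le-F(\hat r)+F(\rho)=-F(\hat r).
\]
So $\hat r$ is bounded, and it is bounded away from zero on the support of $\rho$. Also $\int F(\hat r)\,dt<\infty$, so $\hat r$ has a limit point $x\ne0$ with $F(x)=0$. The nonincreasing function $H_x(\hat r(t))$ tends to $H_x(x)$, and hence $\hat r\to x$. The support of $x$ contains the support of every zero $\rho$.

(b) We have $Y\le S(1,\dots,1)/N<4\pi$, so the support of $x$ contains a tetrahedron. Suppose that the support is not all of $V$. Any two tetrahedra are joined by a chain of tetrahedra with common faces, so some $\tau$ has exactly three vertices in the support. Then $k|_\tau$ tends to $(0,0,0,1)$ up to scale and order. Thus $Q<0$ for large $t$, a contradiction.

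(c) Let $\rho$ be real with constant curvature. By Proposition \ref{known} and connectedness, the Hessian of $F$ at $\rho$ has kernel $\mathbb R\rho$. So the zeros of $F$ form a single ray, and $x$ is a multiple of $\rho$. The operator $\triangle_\infty$ of (\ref{heat}) at $\rho$ is the linearization of $du/dt=Y-K$. It is self-adjoint, and it is negative definite on the orthogonal complement of the constants. The shape of the metric therefore converges exponentially, and so does $\triangle(t)$.

We use Levinson's theorem \cite[Chapter 1]{Ea}: if $\triangle_\infty$ is diagonalizable with real eigenvalues and $\triangle(t)-\triangle_\infty$ is integrable, then every nonzero solution of $z'=\triangle(t)z$ has the form $e^{\nu t}(v+o(1))$, where $v\ne0$ and $\triangle_\infty v=\nu v$. Apply it to $z=K-Y$, which we may assume to be nonzero. Since $z\to0$ we have $\nu<0$. Hence $\sum\rho_iv_i=0$, and $\min v<0<\max v$. Moreover $z'=e^{\nu t}(\nu v+o(1))$. For large $t$, the maximum of $K$ is attained only where $v$ is maximal, and there $z_i'<0$. The minimum is treated in the same way. \qed
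\end{pf}

The \emph{degree} of a vertex is the number of tetrahedra which contain it, and it is always even. If all degrees are equal, then equal radii give constant curvature. Ge, Jiang and Shen conjectured that a real or virtual metric of constant curvature exists whenever the degrees differ by at most $10$ \cite[Conjecture 1]{GJS}. By Theorem \ref{main}, any set $B$ with $Y(B)>Y(V)$ is an obstruction. In Appendix A we use this to show that the conjecture fails for the smallest possible difference.

\begin{thm}\label{degrees}
For infinitely many $d$ there is a triangulation of $S^3$, with all degrees equal to $d$ or $d+2$, which has no real or virtual metric of constant curvature.
\end{thm}

On these triangulations every real solution degenerates in finite time, by Theorem \ref{long}.

\section{Further remarks}

The proofs of Theorems \ref{mean} and \ref{main} do not use the value $4\pi$. Given $K^*\in\mathbb R^V$, we may replace it by $4\pi-K_i^*$ at the vertex $i$, and obtain numbers $Y^*(B)$. Theorem \ref{main} then shows that $K^*$ is in the closure of the set of curvatures of real and virtual metrics if and only if $Y^*(V)=0$ and $Y^*(B)\le0$ for all nonempty $B$. This is an analogue of Thurston's inequalities for circle packings. It is a partial answer to \cite[Question 1]{GJS}, since each $Y^*(B)$ is the value of a convex minimization problem and not a combinatorial expression.

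Our bound $T_\varepsilon$ comes from a compactness argument and is not explicit. We also do not know whether $\log(1+T)$ can be replaced by a constant in Theorem \ref{mean}, or which triangulations satisfy the exact maximum principle for all real metrics.

\section*{Appendix A}

Here we prove Theorem \ref{degrees}. We join two large, highly connected spheres by a thin neck. A vertex with $v$ neighbors has degree $2v-4$, so it is enough to count neighbors.

Let $n$ be a large multiple of $3$. The join of two cycles $a_1,\dots,a_n$ and $b_1,\dots,b_n$ has the tetrahedra $\tau_{i,j}=\{a_i,a_{i+1},b_j,b_{j+1}\}$, with indices modulo $n$. Every vertex has $n+2$ neighbors. Let $G\subset\{1,\dots,n-5\}$. For $1\le i\le n-4$ put $j=i+n/3$, and apply a 2--3 move to $\tau_{i,j}$ and $\tau_{i+1,j}$. This adds the edge $a_ia_{i+2}$. If $i\in G$, apply a second move to $\{a_i,a_{i+2},b_j,b_{j+1}\}$ and $\tau_{i+2,j}$, which adds $a_ia_{i+3}$. Do the same with the two cycles exchanged. These groups of moves use disjoint sets of tetrahedra, and none of them uses $\tau_*=\tau_{n-1,n-1}$. We make two choices of $G$:
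\[
G_1=\{1,2,n-6,n-5\},\qquad G_2=G_1\cup\{i\text{ even}:6\le i\le n-10\}.
\]
This gives two 3-spheres, with vertex sets $B_1$ and $B_2$. In both, the vertices of $\tau_*$ gain no neighbors, and every other vertex gains two or three. With a bounded number of exceptions, the gain is two in $B_1$ and three in $B_2$.

Remove $\tau_*$ from each sphere. Remove two opposite facets from the boundary of the four-dimensional cross-polytope, and glue the remaining $14$ tetrahedra in as a neck. Each of the eight glued vertices gains three neighbors. We obtain a triangulation of $S^3$ with degrees $d=2n+4$ and $d+2$. With a bounded number of exceptions, the degree is $d$ on $B_1$ and $d+2$ on $B_2$.

Let $\bar\alpha$ be the solid angle of the regular tetrahedron. Evaluating $S$ on the indicator function of $B_2$ gives
\begin{equation}\label{upper}
Y(V)\le4\pi-(d+2)\bar\alpha+O(1/n).
\end{equation}
To estimate $Y(B_1)$, observe that there is a $c>0$ with
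\[
\bar\alpha\sum_{i=1}^4x_i-A(x)\ge c\sum_{i<j}\big(\sqrt{x_i}-\sqrt{x_j}\big)^2\qquad\text{on }[0,\infty)^4 .
\]
Indeed, by Proposition \ref{known} the left side is convex and vanishes on the diagonal, with positive definite Hessian in the transverse directions. So it is positive off the diagonal, and the inequality follows by homogeneity and compactness.

Let $x=\infty$ on $B_2$ and $x_i=f_i^2$ on $B_1$, where $f\ge0$ and $\sum f_i^2=1$. Let $\bar f$ be the mean of $f$, and put $\xi=\sum(f_i-\bar f)^2$. All the pairs $a_ib_j$ in $B_1$ are edges of tetrahedra within $B_1$. They form a complete bipartite graph, whose Laplacian has eigenvalues $0$, $n$ and $2n$. Using (\ref{min}) on the neck, we get
\[
S(x)\ge4\pi-d\bar\alpha+cn\xi-C\max_if_i^2,
\]
with $C$ independent of $n$. Now $\max f_i^2\le2\bar f^2+2\xi\le1/n+2\xi$. So for large $n$,
\[
Y(B_1)\ge4\pi-d\bar\alpha-C/n .
\]
Together with (\ref{upper}) and Theorem \ref{main}, this shows that every metric has $K_M-K_m\ge2\bar\alpha-O(1/n)>0$. \qed

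\end{document}
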